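\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Reeb flows with one symmetric periodic orbit]{Reeb flows on the sphere with only one symmetric periodic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu, Liu and Macarini asked whether every contact form on the standard contact sphere $S^{2n+1}$ that is invariant under a free unitary $\Z_p$-action has at least $n+1$ simple symmetric periodic Reeb orbits, and they proved that it has at least one. We show that the answer is negative for every $n\geq 2$ and every such action, as soon as $p$ has two distinct prime divisors. For these actions and $n\geq 3$ we construct smooth invariant contact forms with exactly one symmetric periodic orbit, so that their lower bound is optimal.
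\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\lambda_0=\frac12\sum_{j=0}^n (x_jdy_j-y_jdx_j)$ be the Liouville form of $\C^{n+1}$. By a contact form on the standard sphere $S^{2n+1}$ we mean a form $\alpha=f\lambda_0|_{S^{2n+1}}$ with $f$ smooth and positive. The Reeb flows of these forms are the characteristic flows on starshaped hypersurfaces of $\C^{n+1}$.

The multiplicity conjecture predicts that each of these flows has at least $n+1$ simple closed orbits. One orbit was found by Rabinowitz \cite{Ra}, and the case $n=1$ was settled in \cite{CGH,GHHM}. After a long line of work, of which we mention that of Long and Zhu \cite{LZ}, \c{C}ineli, Ginzburg and G\"urel \cite{CGG} proved the conjecture for dynamically convex forms, that is, when all closed orbits have Conley-Zehnder index at least $n+2$. For arbitrary forms and $n\geq2$, even a second orbit is not known to exist; see \cite{AM2} for a recent account.

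This work concerns the symmetric version of the conjecture. Fix a positive integer $p$ and \emph{weights} $\ell_0,\dots,\ell_n$ coprime with $p$. The map
\begin{equation}
\label{eq:action}
\psi(z_0,\dots,z_n)=\big(e^{2\pi i\ell_0/p}z_0,\dots,e^{2\pi i\ell_n/p}z_n\big)
\end{equation}
generates a free $\Z_p$-action on $S^{2n+1}$, with quotient the lens space $L^{2n+1}_p(\ell_0,\dots,\ell_n)$. A closed Reeb orbit of an invariant contact form is \emph{symmetric} if $\psi$ preserves its image. We write $\Ps$ for the set of simple symmetric closed orbits, taken without parametrization. Abreu, Liu and Macarini \cite{ALM} raised the following problem.

\vskip .2cm
\noindent
{\bf Question:} Does every $\Z_p$-invariant contact form on the standard sphere $S^{2n+1}$ satisfy $\#\Ps\geq n+1$?
\vskip .2cm

The results known so far pointed to a positive answer. Irrational ellipsoids have $\#\Ps=n+1$, and the bound $n+1$ has been proved in several cases under pinching conditions \cite{Gi,AM1}. The inequality $\#\Ps\geq1$ is due to Girardi \cite{Gi} for $p=2$, to B\"ahni \cite{Ba} for even $p$, and to Abreu, Liu and Macarini \cite[Theorem 1.1]{ALM} in general. The inequality $\#\Ps\geq2$ was obtained by Zhang \cite{Zh} for convex hypersurfaces. For dynamically convex forms it was proved by Liu and Zhang \cite{LiZ} when $p=2$ and in \cite[Theorem 1.2]{ALM} for all $p$.

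Our first result shows that the answer is negative in every dimension $2n+1\geq5$.

\begin{theorem}
\label{thm:few}
Suppose that $p$ has at least two distinct prime divisors, and let $2\leq k\leq n+1$. For every choice of weights there is a $\Z_p$-invariant contact form on the standard sphere $S^{2n+1}$ with exactly $k$ simple symmetric closed orbits.
\end{theorem}

The smallest counterexample it provides is a $\Z_6$-invariant form on $S^5$ with two symmetric orbits. Our main result says that from dimension seven on, the second symmetric orbit can be removed as well.

\begin{theorem}
\label{thm:one}
Suppose that $p$ has at least two distinct prime divisors, and let $n\geq3$. For every choice of weights there is a $\Z_p$-invariant contact form on the standard sphere $S^{2n+1}$ with exactly one simple symmetric closed orbit.
\end{theorem}

For these $p$ and $n$, the minimum of $\#\Ps$ over all invariant forms is therefore equal to one. Thus \cite[Theorem 1.1]{ALM} is optimal, and dynamical convexity cannot be dropped from \cite[Theorem 1.2]{ALM}.

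The construction gives more. In all our examples, every non-symmetric closed orbit has a stabilizer of prime power order (possibly trivial), and the non-contractible closed orbits of the lens space that come from the symmetric orbits are non-degenerate. The homotopy class of a simple closed orbit in the lens space generates the stabilizer of its lifts. Hence we obtain the following statement.

\begin{corollary}
\label{cor:lens}
Under the hypotheses of Theorem \ref{thm:one}, the standard contact structure on the lens space $L^{2n+1}_p(\ell_0,\dots,\ell_n)$ admits a contact form with a simple closed orbit $\bar\ga$ such that every closed orbit whose homotopy class has order divisible by two distinct primes is a non-degenerate iterate of $\bar\ga$.
\end{corollary}

Our examples have infinitely many non-symmetric closed orbits, so they do not contradict the multiplicity conjecture itself. The construction breaks down when $p$ is a prime power (see Remark \ref{rmk:prime}). We do not answer the Question in that case, nor when $n=1$.

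The proofs use no Floer theory. They start from a compact surface with a $\Z_p$-action that has one fixed point and no invariant boundary circle. Multiplying a Liouville domain by this surface raises the dimension and creates no symmetric orbits, but it does create topology. We remove the topology by attaching Weinstein handles inside flow-invariant open sets that have no $\Z_p$-invariant component. Whatever happens to the dynamics in such a set, no symmetric orbit can appear there. The Weinstein $h$-cobordism theorem of Cieliebak and Eliashberg \cite{CE} then identifies the new boundary with the standard sphere. In Theorem \ref{thm:one} an equivariant intersection form prevents us from placing the handles in this way. The main work is to enlarge this form, again without creating symmetric orbits, until it is induced from the Sylow subgroups.

Several ingredients are borrowed. The contrast between prime power and composite periods for maps with one fixed point is classical \cite{CF,AB}. The algebra in Proposition \ref{prop:induction} is an elementary instance of Dress induction \cite{Dr}, the quadratic function in Section \ref{sec:forms} is that of Browder and Livesay \cite{BL}, and we use the Whitney trick as in \cite[Chapter 5]{Wa}. Flexible $h$-cobordisms between non-simply connected contact manifolds were exploited earlier by Courte \cite{Co}.

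\vskip .3cm
\noindent {\bf Organization of the paper.}
Section \ref{sec:weinstein} adapts the facts we need about Weinstein domains to the equivariant setting. Section \ref{sec:primary} describes the operations that leave the symmetric orbits unchanged. Theorem \ref{thm:few} is proved in Section \ref{sec:few} and Theorem \ref{thm:one} in Section \ref{sec:one}.

\section{Weinstein domains with symmetry}
\label{sec:weinstein}

\subsection{Conventions}

From now on $G=\Z_p=G_1\times\dots\times G_s$, where the $G_i$ are the non-trivial Sylow subgroups and $s\geq2$. Weights are always coprime with $p$, and $\C_\ell$ denotes $\C$ with the generator $\psi$ acting by $e^{2\pi i\ell/p}$. Homology has integer coefficients.

Our reference for Weinstein structures is \cite{CE}. A Weinstein domain is a compact manifold $W^{2m}$ with a symplectic form $d\lambda$ and a Morse function $\phi$, such that $\partial W$ is a regular maximal level of $\phi$ and the Liouville field $X$ of $\lambda$ is gradient-like for $\phi$. The critical points have index at most $m$. We always give $\partial W$ the contact form $\lambda|_{\partial W}$. The skeleton is the union of the stable manifolds of $X$. Its complement in the completion $\widehat W$ is $(0,\infty)\times\partial W$, where $\lambda=r\lambda|_{\partial W}$. We put $r=0$ on the skeleton and write
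\[
W^\circ=\{r<1/2\}.
\]
Each inclusion $\{r<\epsilon\}\subset W$, $0<\epsilon\leq 1$, is a homotopy equivalence.

\begin{definition}
\label{def:domain}
A \emph{$G$-domain with weights $\ell_1,\dots,\ell_m$} is a Weinstein domain $W^{2m}$ with a $G$-action preserving $\lambda$ and $\phi$ such that:
\begin{itemize}
\item[(i)] the action is free outside one fixed point $o$, which is the only local minimum of $\phi$, and near $o$ the pair $(W,\lambda)$ is equivariantly isomorphic to a neighborhood of the origin in $E=\C_{\ell_1}\oplus\dots\oplus\C_{\ell_m}$ with the form $\lambda_0$;
\item[(ii)] $TW\cong W\times E$ as symplectic $G$-vector bundles.
\end{itemize}
\end{definition}

Invariant starshaped domains in $E$ are $G$-domains. More generally, take a compact invariant domain in $\widehat W$ that contains the skeleton in its interior and along whose boundary $X$ points outward. After changing $\phi$ near the boundary, it becomes a $G$-domain. In particular, for a positive invariant function $f$ on $\partial W$, the form $f\lambda|_{\partial W}$ is the contact form of the $G$-domain $\{r\leq f\}$.

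A Weinstein cobordism of dimension $2m\geq6$ is \emph{flexible} if it can be cut into elementary cobordisms in each of which the attaching spheres of the $m$-handles form a loose Legendrian link in the sense of Murphy \cite{Mu}. Subcritical cobordisms, those without $m$-handles, are flexible. So are compositions of flexible cobordisms. Given a $G$-domain $W$, let $B$ be a small sublevel set of $\phi$ around $o$ and consider the smooth Weinstein cobordism
\[
V(W)=(W\setminus\Int B)/G
\]
from $\partial B/G$ to $\partial W/G$. We call $W$ flexible if $V(W)$ is.

\subsection{Handle attachments}

The next result is a standard consequence of the $h$-principle. We include the argument because we need the control on the contact form.

\begin{proposition}
\label{prop:handles}
Let $W^{2m}$ be a $G$-domain with $m\geq3$, let $U\subset\partial W$ be open and $G$-invariant, and let $f_j:S^{k_j-1}\to U$ be finitely many maps with $2\leq k_j\leq m$. One can attach to $W$ one free $G$-orbit of Weinstein $k_j$-handles for each $j$, along disjoint spheres homotopic in $U$ to the maps $g\circ f_j$, so that:
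\begin{itemize}
\item the result is a $G$-domain $W'$, which is flexible if $W$ is;
\item the boundary and its contact form are unchanged outside a compact subset of $U$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $f=f_j$ and $k=k_j$, and let $\xi$ be the contact structure. The trivialization in (ii) identifies $f^*TW$ with $S^{k-1}\times\C^m$, the tangent bundle of the model handle along its attaching sphere. The two Liouville fields are nowhere vanishing sections of this bundle. They are homotopic as such, because $k-1<2m-1$. After a homotopy, the identification therefore restricts to an isomorphism
\[
(TS^{k-1}\otimes\C)\oplus\C^{m-k}\cong f^*\xi .
\]
By Gromov's $h$-principle, every isotropic monomorphism $TS^{k-1}\to\xi$ covering $f$ is homotopic to the differential of an isotropic immersion $C^0$-close to $f$; see \cite[Chapter 7]{CE}. The summand $\C^{m-k}$ trivializes the symplectic normal bundle of this immersion.

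Project these immersions to $U/G$. After a generic perturbation they are disjoint embeddings, since their dimensions are less than half that of $U$. Stabilize the Legendrian ones in small disjoint Darboux balls. This is a Legendrian regular homotopy, and it turns them into a loose link \cite{Mu}. Now attach Weinstein handles along the framed spheres and lift to the covering. Weinstein's construction applies to any contact form and changes it only in a prescribed neighborhood of the attaching spheres; see \cite{We} or \cite[Section 6.2]{Ge}. By the choice of framings, the trivialization of $TW$ extends over one handle in each orbit, and hence equivariantly over all of them.
\end{proof}

\subsection{Recognizing the standard sphere}

Let $W^{2m}$ be a contractible $G$-domain with $m\geq3$. The manifold $W\setminus\Int B$ is simply connected and has no homology relative to $\partial B$. It is built on $\partial W$ with handles of index at least three, so $\partial W$ is simply connected too. By duality, $V(W)$ is an $h$-cobordism. Denote by $\tau(W)\in\Wh(G)$ its Whitehead torsion relative to $\partial B/G$. This is the torsion of the handle chain complex of $(W,B)$, a based complex of free $\Z[G]$-modules \cite{Mi}.

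\begin{proposition}
\label{prop:standard}
Let $W$ be a flexible contractible $G$-domain with weights $\ell_0,\dots,\ell_n$, where $n\geq2$. If $\tau(W)=0$, then $\partial W$ is equivariantly contactomorphic to the standard sphere $S^{2n+1}$ with the action \eqref{eq:action}.
\end{proposition}

\begin{proof}
By the $s$-cobordism theorem, $V(W)$ is diffeomorphic to a product. The Weinstein $h$-cobordism theorem \cite[Corollary 14.2]{CE} states that a flexible Weinstein structure on a product cobordism of dimension at least six is homotopic to one without critical points. By Gray's theorem, the homotopy moves the contact structures on the two ends by isotopies. At the end of the homotopy the Liouville flow identifies them.

We get a contactomorphism $\partial B/G\to\partial W/G$ that is homotopic in $V(W)$ to the inclusion. It therefore lifts to an equivariant contactomorphism $\partial B\to\partial W$. Finally, $\partial B$ is an invariant starshaped hypersurface in $E$.
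\end{proof}

\section{Primary regions and products}
\label{sec:primary}

\subsection{Primary regions}

Call a subgroup of $G$ \emph{primary} if it lies in one of the $G_i$. The stabilizer of a subset $A$ of a $G$-space is $\{g\in G;\,gA=A\}$. A closed Reeb orbit is primary if its image has a primary stabilizer. Since $s\geq2$, symmetric orbits are not primary.

\begin{definition}
Let $W$ be a $G$-domain and $\varphi^t$ the Reeb flow on $\partial W$. We say that $W$ satisfies $(\ast_k)$ if the following conditions hold:
\begin{itemize}
\item $\partial W$ has exactly $k$ simple symmetric closed orbits, and all its other simple closed orbits are primary;
\item if $z$ lies on a symmetric orbit and $\varphi^t(z)=gz$ with $g\neq1$, then $1$ is not an eigenvalue of $d(g^{-1}\circ\varphi^t)|_{\xi_z}$.
\end{itemize}
A \emph{primary region} is an open subset of $\partial W$, invariant under $G$ and under the Reeb flow, all of whose connected components have primary stabilizers.
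\end{definition}

We will prove Theorems \ref{thm:few} and \ref{thm:one} by constructing starshaped domains that satisfy $(\ast_k)$. The case $k=1$ then yields Corollary \ref{cor:lens} as well.

\begin{proposition}
\label{prop:surgery}
Suppose that $W$ satisfies $(\ast_k)$ and that $U\subset\partial W$ is a primary region. Let $W'$ be obtained from $W$ in one of two ways:
\begin{itemize}
\item by multiplying the contact form by a positive invariant function equal to one outside a compact subset of $U$;
\item by attaching handles in $U$ as in Proposition \ref{prop:handles}.
\end{itemize}
Then $W'$ satisfies $(\ast_k)$, and the complement $U'$ of $\partial W\setminus U$ in $\partial W'$ is a primary region.
\end{proposition}

\begin{proof}
The set $\partial W\setminus U$ is compact and flow-invariant, and the two contact forms agree near it. So this set is also invariant under the new flow, and the same is true of $U'$. The attaching spheres are connected, so each handle is attached to a single component of $U$. Hence there is a locally constant equivariant map $U'\to\pi_0(U)$, and $U'$ is a primary region.

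The stabilizer of a closed orbit in $U$ or $U'$ preserves the component containing that orbit, so it is primary. The non-primary orbits of both flows thus lie in $\partial W\setminus U$, near which nothing has changed.
\end{proof}

\subsection{Products}

Fix a smooth function $\chi:[0,\infty)\to[0,\infty)$ with $\chi=0$ on $[0,1/2]$, $\chi'>0$ on $(1/2,\infty)$ and $\chi(1)=1$. For $G$-domains $W_1$ and $W_2$ define
\[
W_1\boxtimes W_2=\{\chi(r_1)+\chi(r_2)\leq1\}\subset\widehat W_1\times\widehat W_2,
\]
with the form $\lambda_1+\lambda_2$ and the diagonal action. The derivative of the defining function along the Liouville field is $r_1\chi'(r_1)+r_2\chi'(r_2)$, which is positive on the boundary. Using the function $\phi_1+\phi_2$, adjusted near the boundary, we see that $W_1\boxtimes W_2$ is a $G$-domain. It is homotopy equivalent to $W_1\times W_2$. Its critical points are the pairs of critical points, and their indices add.

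The boundary of $W_1\boxtimes W_2$ contains the two disjoint open sets
\[
W_1^\circ\times\partial W_2\qquad\text{and}\qquad\partial W_1\times W_2^\circ .
\]
On the first set the Reeb flow is the identity of $W_1^\circ$ times the Reeb flow of $\partial W_2$. On the second it is the Reeb flow of $\partial W_1$ times the identity of $W_2^\circ$.

\begin{proposition}
\label{prop:product}
If $W_1$ satisfies $(\ast_0)$ and $W_2$ satisfies $(\ast_k)$, then $W_1\boxtimes W_2$ satisfies $(\ast_k)$.
\end{proposition}

\begin{proof}
Let $R_i$ be the Reeb field of $\partial W_i$. The Reeb field of the product is a positive multiple of the Hamiltonian field $\chi'(r_1)R_1+\chi'(r_2)R_2$. So the projection $A\subset W_1$ of a closed orbit $\ga$ is either a point or a closed orbit of $R_1$ placed on a level of $r_1$.

The stabilizer of $\ga$ preserves $A$. If $\ga$ is not primary, then $(\ast_0)$ forces $A$ to be a point with non-trivial stabilizer, that is, $A=\{o_1\}$. The non-primary orbits of the product are thus the orbits $\{o_1\}\times\ga_2$, with $\ga_2$ one of the $k$ symmetric orbits of $\partial W_2$.

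Along these orbits the contact structure is $T_{o_1}W_1\oplus\xi_2$. On the first summand $d(g^{-1}\circ\varphi^t)$ acts as $g^{-1}$, which does not have the eigenvalue $1$ when $g\neq1$.
\end{proof}

\subsection{A surface with one fixed point}

\begin{proposition}
\label{prop:surface}
For every weight $\ell$ there is a two-dimensional $G$-domain $\Sigma_\ell$ with weight $\ell$ and of positive genus, whose whole boundary is a primary region. In particular, $\Sigma_\ell$ satisfies $(\ast_0)$. It consists of a disk and $s-1$ free orbits of $1$-handles.
\end{proposition}

\begin{proof}
Let $D\subset\C_\ell$ be the unit disk. The quotient $D/G$ is a disk with a cone point, and the monodromy of the covering along its boundary is a generator $\sigma$ of $G$. Write $\sigma=\sigma_1\cdots\sigma_s$, with $\sigma_i$ a generator of $G_i$.

Attach $s-1$ Weinstein $1$-handles to $D/G$ so as to obtain a planar surface with $s$ boundary circles. After removing the cone point, the first homology is freely generated by these circles, and their sum is the class of $\partial D/G$. Assigning the monodromy $\sigma_i$ to the $i$-th circle therefore extends the covering. Let $\Sigma_\ell\supset D$ be its total space. Condition (ii) of Definition \ref{def:domain} holds because the symplectic group is connected.

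Over the $i$-th circle there are $p/|G_i|$ boundary components, each with stabilizer $G_i$. The Euler characteristic is $1-(s-1)p$, so twice the genus equals
\[
1+p\Big(s-1-\sum_{i=1}^s\frac1{|G_i|}\Big)\geq 1+p\Big(\frac s2-1\Big)>0.\qedhere
\]
\end{proof}

Joining the core of one handle from each orbit to $o$ gives loops $a_1,\dots,a_{s-1}$ in $\Sigma_\ell^\circ$. We call them the \emph{basic loops}. Their translates $ga_j$ freely generate $\pi_1(\Sigma_\ell,o)$.

\begin{remark}
\label{rmk:prime}
In a non-trivial cyclic group of prime power order, a product of non-generators is never a generator. So for such a group every two-dimensional $G$-domain has an invariant boundary circle. This is why our construction needs two primes.
\end{remark}

\section{Proof of Theorem \ref{thm:few}}
\label{sec:few}

The key step is that the dimension can be raised without adding symmetric orbits.

\begin{proposition}
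\label{prop:stabilization}
Let $n\geq1$, and let $W\subset\C_{\ell_0}\oplus\dots\oplus\C_{\ell_n}$ be an invariant starshaped domain that satisfies $(\ast_k)$ and has a non-empty primary region. Then, for every weight $\ell$, there is an invariant starshaped domain in $\C_{\ell_0}\oplus\dots\oplus\C_{\ell_n}\oplus\C_\ell$ with the same two properties.
\end{proposition}

\begin{proof}
By Propositions \ref{prop:product} and \ref{prop:surface}, the $G$-domain $\Sigma_\ell\boxtimes W$ satisfies $(\ast_k)$. It has dimension $2n+4\geq6$, and it consists of a ball and $s-1$ free orbits of $1$-handles.

Let $U\subset\partial W$ be a non-empty primary region and pick $z\in U$. Then $\Sigma_\ell^\circ\times U$ is a primary region of the product, and it contains the loops $a_j\times\{z\}$. Attach $2$-handles along these loops by Proposition \ref{prop:handles}, and call the result $W'$. By Proposition \ref{prop:surgery}, $W'$ satisfies $(\ast_k)$ and has a non-empty primary region.

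The domain $W'$ is simply connected. The handle complex of $(W',B)$ is the identity map of $\Z[G]^{s-1}$, from degree two to degree one. Hence $W'$ is contractible and $\tau(W')=0$. It is also subcritical, because $2<n+2$. Proposition \ref{prop:standard} transports the contact form of $\partial W'$ to an invariant contact form on the standard $S^{2n+3}$. The corresponding starshaped domain is the one we want.
\end{proof}

To start the induction, let $k\geq2$ and take the ellipsoid
\[
W=\Big\{\pi\sum_{j=0}^{k-1}p^j|z_j|^2\leq1\Big\}\subset\C_{\ell_0}\oplus\dots\oplus\C_{\ell_{k-1}}.
\]
Its Reeb flow $\varphi^t$ multiplies $z_j$ by $e^{2\pi ip^jt}$. Suppose that the diagonal map $\psi^{-u}\circ\varphi^t$ fixes two coordinates $z_j$ and $z_{j'}$, with $j<j'$. Then
\[
p^jt\equiv u\ell_j/p\quad\text{and}\quad p^{j'}t\equiv u\ell_{j'}/p \pmod 1 .
\]
The first congruence gives $p^{j'}t\in\Z$, and the second then gives $\psi^u=1$.

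Consequently, an orbit with two non-zero coordinates has trivial stabilizer. The remaining orbits are the $k$ coordinate circles. They are symmetric, and the same computation gives the eigenvalue condition. So $W$ satisfies $(\ast_k)$.

The function $F=z_1\bar z_0^{\,p}$ is invariant under the flow and satisfies $F\circ\psi=e^{2\pi i\ell_1/p}F$. It maps the non-empty open set $\{\operatorname{Re}F^p>0\}\subset\partial W$ into a union of $p$ disjoint open sectors that are permuted freely. This set is therefore a primary region. Applying Proposition \ref{prop:stabilization} with the weights $\ell_k,\dots,\ell_n$ in turn proves Theorem \ref{thm:few}. \qed

\section{Proof of Theorem \ref{thm:one}}
\label{sec:one}

By Proposition \ref{prop:stabilization}, it is enough to find an invariant starshaped domain with weights $\ell_0,\dots,\ell_3$ that satisfies $(\ast_1)$ and has a non-empty primary region.

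The disk $D\subset\C_{\ell_0}$ satisfies $(\ast_1)$, but its boundary is a single orbit and leaves no room for handles. We will instead use a product $P\boxtimes D$, where $P$ is a six-dimensional $G$-domain satisfying $(\ast_0)$. To kill the homology of this product inside a primary region, we need spheres in $P$ that form a basis of the reduced homology and whose union has only components with primary stabilizers. The obstruction to finding them is the intersection form on $H_3(P)$.

\subsection{Intersection forms}
\label{sec:forms}

Let $P$ be a six-dimensional $G$-domain and put $\dot P=\widehat P\setminus\{o\}$. The group $H_3(P)=H_3(\dot P)$ is the third oriented bordism group of $\dot P$, since the oriented bordism of a point vanishes in degrees $1$, $2$ and $3$. It carries the skew-symmetric, $G$-invariant intersection form $x\cdot y$.

When $p$ is even we need one more invariant. Let $\iota\in G$ be the element of order two. Represent $x\in H_3(P)$ by a map $f:Y\to\dot P$ of a closed oriented $3$-manifold, with $f$ transverse to $\iota\circ f$. The finite set
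\[
\{(u,u')\in Y\times Y;\ f(u)=\iota f(u')\}
\]
misses the diagonal and is invariant under the exchange of the factors. Let $q(x)\in\Z_2$ be half its cardinality modulo two. For a generic bordism in $\dot P\times[0,1]$, the same construction gives a compact $1$-manifold with a free involution. Hence $q$ is well defined. It is $G$-invariant, and taking disjoint unions shows that
\begin{equation}
\label{eq:quadratic}
q(x+y)\equiv q(x)+q(y)+x\cdot\iota y \pmod 2 .
\end{equation}
When $p$ is odd, all statements below involving $\iota$ or $q$ are to be ignored.

\begin{definition}
A \emph{splitting form} for $P$ is a $G$-invariant bilinear form $\theta:H_3(P)\times H_3(P)\to\Z$ such that, for all $x$ and $y$,
\begin{equation}
\label{eq:splitting}
x\cdot y=\theta(x,y)-\theta(y,x)\qquad\text{and}\qquad q(x)\equiv\theta(x,\iota x)\pmod2 .
\end{equation}
\end{definition}

If the first identity holds, then $x\mapsto\theta(x,\iota x)$ also satisfies \eqref{eq:quadratic}. So it suffices to check \eqref{eq:splitting} on a $\Z$-basis.

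By a \emph{free basis} of a $G$-module we mean a finite $\Z$-basis that $G$ permutes freely. If $H_3(P)$ has a free basis, then a splitting form exists, and we can define it on the basis as follows. Put $\theta(x,x)=0$. The unordered pairs $\{x,y\}$ with $y\neq x,\iota x$ are permuted freely, so they can be ordered $G$-invariantly. For such an ordered pair $(x,y)$, put $\theta(x,y)=x\cdot y$ and $\theta(y,x)=0$. Finally, put $\theta(x,\iota x)=q(x)\in\{0,1\}$. This is consistent with \eqref{eq:splitting}, because $q(\iota x)=q(x)$ and $x\cdot\iota x=\iota x\cdot x=0$.

The next proposition says that every form is an orthogonal summand of a form induced from primary subgroups.

\begin{proposition}
\label{prop:induction}
Let $H\neq0$ be a $G$-module with a free basis, and let $\theta$ be an invariant bilinear form on it. Then there exist
\begin{itemize}
\item a $G$-module $H'\neq0$ with a free basis and an invariant bilinear form $\theta'$,
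\item a finite $G$-set $\Omega$ whose points have primary stabilizers, and
\item a free basis $\mathcal C$ of $H\oplus H'$ with an equivariant map $\om:\mathcal C\to\Omega$,
\end{itemize}
such that $(\theta\oplus\theta')(b,b')=0$ for all $b,b'\in\mathcal C$ with $\om(b)\neq\om(b')$.
\end{proposition}

\begin{proof}
The indices $[G:G_i]$ have no common prime divisor, so $\sum_i u_i[G:G_i]=1$ for some integers $u_i$. Let $\Omega$ be the disjoint union, over $i$, of $|u_i|$ copies of $G/G_i$. On $\Pi=\Z[\Omega]$ take the diagonal symmetric form for which a point in a copy of $G/G_i$ has square equal to the sign of $u_i$.

The sum $v$ of all points of $\Omega$ is $G$-invariant and has square one. Thus $\Pi=\Z v\oplus v^\perp$. Give $\Pi\otimes H$ the diagonal action and the product form. It splits orthogonally as
\[
\Pi\otimes H=(H,\theta)\oplus(H',\theta'),\qquad H'=v^\perp\otimes H .
\]
The module $H'$ is non-zero because $\Omega$ has more than one point. It has the free basis $\{g(e\otimes x)\}$, where $g\in G$, $e$ runs over a $\Z$-basis of $v^\perp$, and $x$ runs over orbit representatives of the free basis of $H$.

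Let $\mathcal C$ consist of the elements $w\otimes x$, with $w\in\Omega$ and $x$ in the free basis of $H$, and set $\om(w\otimes x)=w$. Distinct points of $\Omega$ are orthogonal in $\Pi$, which gives the required vanishing.
\end{proof}

\subsection{Realizing forms without symmetric orbits}

Put
\[
\Sigma=\Sigma_{\ell_1},\qquad Z=\Sigma_{\ell_2}\boxtimes\Sigma_{\ell_3},\qquad Q=\Sigma\boxtimes Z .
\]
The domain $Q$ is homotopy equivalent to a product of three graphs. The first homology of each graph has a free basis, given by the translates of the basic loops. By the K\"unneth formula, $H_2(Q)$ and $H:=H_3(Q)$ are non-zero and have free bases. Fix a splitting form $\theta$ for $Q$.

\begin{proposition}
\label{prop:realization}
Let $H'\neq0$ be a $G$-module with a free basis $\B$, and let $\theta'$ be any invariant bilinear form on it. There is a simply connected $G$-domain $P$ with weights $\ell_1,\ell_2,\ell_3$ that satisfies $(\ast_0)$, has $H_2(P)\cong H_2(Q)$ and $H_3(P)\cong H\oplus H'$ as $G$-modules, and admits $\theta\oplus\theta'$ as a splitting form.
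\end{proposition}

\begin{proof}
The group $G$ acts freely on $\B$ and on the ordered pairs $(x,y)$ of distinct elements of $\B$. All objects below that are indexed by such elements or pairs are chosen equivariantly.

\vskip .1cm
\noindent\emph{Step 1: linked closed orbits in $\partial Z$.}
The domain $Z$ satisfies $(\ast_0)$, and $\partial\Sigma_{\ell_2}\times\Sigma^\circ_{\ell_3}$ is a primary region in its boundary. In this region choose pairwise disjoint small closed $3$-balls $B_{xy}$. In the interior of each, choose a Hopf link $O_{xy}\cup O'_{xy}$ transverse to the contact structure.

Near a transverse knot, the cooriented contact structure is defined by $dt+\rho^2d\vartheta$ in suitable coordinates on $S^1\times D^2$; see \cite[Section 2.5]{Ge}. Rescale the contact form inside the balls so that it equals this model near each knot. The Reeb field there is $\partial_t$. So $O_{xy}$ and $O'_{xy}$ become the cores of disjoint flow-invariant open solid tori $T_{xy},T'_{xy}\subset B_{xy}$.

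We keep the names $Z$ and $Q=\Sigma\boxtimes Z$ for the modified domains. Their completions have not changed, so neither has $(H,\theta)$. By Propositions \ref{prop:surgery} and \ref{prop:product}, both domains satisfy $(\ast_0)$.

The knots $O_{xy}$ and $O'_{xy}$ bound properly embedded oriented disks $D_{xy},D'_{xy}\subset Z$ that meet transversally in exactly one point. We take these disks in a thin collar over $B_{xy}$. Then they miss the skeleton of $Z$, and disks belonging to different pairs are disjoint.

\vskip .1cm
\noindent\emph{Step 2: a primary region in $\partial Q$.}
Choose small open disks $\Delta_x\subset\Sigma^\circ$, $x\in\B$, with pairwise disjoint closures, and points $w_x\in\Delta_x$. Define
\[
\Sigma^x=\Sigma^\circ\setminus\bigcup_{y\neq x}\overline{\Delta}_y,\qquad
U_x=(\Delta_x\times\partial Z)\ \cup\ \bigcup_{y\neq x}\Sigma^x\times(T_{xy}\cup T'_{yx}).
\]
The sets $U_x\subset\Sigma^\circ\times\partial Z$ are open and flow-invariant, and $gU_x=U_{gx}$. They are connected, because $\partial Z$ is the boundary of a connected four-dimensional Weinstein domain and so is connected. They are pairwise disjoint: for $x\neq y$ the disk $\Delta_x$ misses $\Sigma^y\supset\Delta_y$, and no solid torus is used for both $x$ and $y$. Hence
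\[
U=(\partial\Sigma\times Z^\circ)\ \cup\ \bigcup_{x\in\B}U_x
\]
is a primary region in $\partial Q$.

\vskip .1cm
\noindent\emph{Step 3: the attaching maps.}
For each pair $(x,y)$, choose a smooth loop $c_{xy}$ in $\Sigma^x$ through $w_x$ and a smooth loop $c'_{xy}$ in $\Sigma^y$ through $w_y$, transverse to each other. They need not be embedded. The products $c_{xy}\times D_{xy}$ and $c'_{xy}\times D'_{xy}$ are maps of solid tori into $\Sigma^\circ\times Z\subset Q$, with intersection number $\pm\, c_{xy}\cdot c'_{xy}$. Since $\Sigma$ has positive genus, we can choose the loops so that
\begin{equation}
\label{eq:tori}
(c_{xy}\times D_{xy})\cdot(c'_{xy}\times D'_{xy})=\theta'(x,y).
\end{equation}

Let $Y_x\to Q$ be the disjoint union, over $y\neq x$, of the solid tori $c_{xy}\times D_{xy}$ and $c'_{yx}\times D'_{yx}$. It meets $\partial Q$ only along $\partial Y_x$, which is mapped into $U_x$. For $x\neq y$, the only intersections of $Y_x$ with $Y_y$ are those counted in \eqref{eq:tori} for the pairs $(x,y)$ and $(y,x)$. Therefore
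\begin{equation}
\label{eq:Y}
Y_x\cdot Y_y=\theta'(x,y)-\theta'(y,x).
\end{equation}

Each component of $\partial Y_x$ is a torus $c\times O$, and its circle $\{w_x\}\times O$ is null-homotopic in $\{w_x\}\times\partial Z\subset U_x$. Compressing along this circle shows that the torus is homologous in $U_x$ to a sphere. As $U_x$ is connected, the class $[\partial Y_x]\in H_2(U_x)$ is represented by a single map $f_x:S^2\to U_x$.

\vskip .1cm
\noindent\emph{Step 4: the domain $P$.}
Up to free homotopy in $Q$, the basic loops of $\Sigma$ lie in any one of the sets $\Sigma^x\times T_{xy}$, and the basic loops of the two factors of $Z$ lie in $\partial\Sigma\times Z^\circ$. Apply Proposition \ref{prop:handles} in $U$ to attach $2$-handles along these loops and their translates, together with a $3$-handle $h_x$ along each $f_x$. Let $P$ be the result. It satisfies $(\ast_0)$ by Proposition \ref{prop:surgery}.

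The attaching circles normally generate $\pi_1(Q)$ and form a basis of $H_1(Q)$. The spheres $f_x$ are null-homologous in $Q$, since $\partial Y_x$ is. So $P$ is simply connected, $H_2(P)\cong H_2(Q)$, and there is an exact sequence
\[
0\to H\to H_3(P)\to H_3(P,Q)=\Z[\B]\to0 .
\]
The surface $\partial Y_x$ is oriented bordant in $U_x$ to the attaching sphere of $h_x$. Glue together $Y_x$, such a bordism, and the core of $h_x$. This gives a closed oriented $3$-manifold mapped to $P\setminus\{o\}$, whose class we denote by $e_x$. The map $x\mapsto e_x$ splits the sequence equivariantly and identifies $H_3(P)$ with $H\oplus H'$.

It remains to check \eqref{eq:splitting} for $\theta\oplus\theta'$. It holds on $H$ by the choice of $\theta$. The cycle $e_x$ misses a neighborhood of the skeleton of $Q$, and all classes in $H$ are represented in that neighborhood. Hence $e_x\cdot H=0$.

Apart from $Y_x$, the cycle $e_x$ lies in $U_x\cup h_x$, and these sets are pairwise disjoint. So for $x\neq y$ the cycles $e_x$ and $e_y$ meet only where $Y_x$ and $Y_y$ do. By \eqref{eq:Y}, $e_x\cdot e_y=\theta'(x,y)-\theta'(y,x)$. For $x=y$ both sides vanish.

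Finally, the intersections of $e_x$ with $\iota e_x=e_{\iota x}$ come from the two pairs $(x,\iota x)$ and $(\iota x,x)$, and $\iota$ exchanges these two groups of points. By \eqref{eq:tori}, the number of points in the first group is congruent to $\theta'(x,\iota x)$ modulo two. Thus $q(e_x)\equiv\theta'(x,\iota x)$.
\end{proof}

\subsection{End of the proof}

Apply Proposition \ref{prop:induction} to $(H,\theta)$. Let $P$ be the domain given by Proposition \ref{prop:realization} for the resulting pair $(H',\theta')$. Then $\mathcal C$ is a free basis of $H_3(P)$, and for $b,b'\in\mathcal C$ the identities \eqref{eq:splitting} give
\begin{equation}
\label{eq:vanishing}
b\cdot b'=0\ \text{ if }\om(b)\neq\om(b'),\qquad\quad q(b)=0\ \text{ if }\om(b)\neq\om(\iota b).
\end{equation}

\begin{proposition}
\label{prop:spheres}
Given any free basis of $H_2(P)$, its elements and those of $\mathcal C$ can be represented equivariantly by maps of spheres into an open $G$-invariant set $N\subset P^\circ$ whose components have primary stabilizers.
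\end{proposition}

\begin{proof}
The manifold $M=P^\circ\setminus\{o\}$ is simply connected, so the Hurewicz maps onto $H_2(M)=H_2(P)$ and $H_3(M)=H_3(P)$ are surjective. Represent the elements $b\in\mathcal C$ by $3$-spheres $S_b$ in $M$ with $gS_b=S_{gb}$. Each orbit of spheres projects to one sphere in the $6$-manifold $M/G$. By general position, we may assume that these projections form an immersion with only transverse double points.

Suppose that $\om(b)\neq\om(b')$ and that $S_b$ meets $S_{b'}$. We claim that $S_b\cap S_{b'}$ contains two points that have opposite signs and lie in different $G$-orbits. An element of $G$ that takes one point of $S_b\cap S_{b'}$ to another must preserve the pair $\{b,b'\}$.
\begin{itemize}
\item If $b'\neq\iota b$, the points of $S_b\cap S_{b'}$ therefore lie in distinct orbits, and the claim follows from $b\cdot b'=0$.
\item If $b'=\iota b$, the intersection points come in pairs $\{z,\iota z\}$, and different pairs lie in different orbits. The two points of a pair have opposite signs, because $\iota$ preserves the orientation and exchanges two odd-dimensional sheets. By \eqref{eq:vanishing} the number of pairs is even. So we can take a positive point from one pair and a negative point from another.
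\end{itemize}

Join the two points by an arc in $S_b$ and an arc in $S_{b'}$. The resulting loop bounds a disk in $M$. In general position, this disk projects to an embedded Whitney disk in $M/G$ whose interior misses all the spheres. The Whitney trick removes the two corresponding double points in $M/G$ and creates no new ones \cite[Chapter 5]{Wa}. Lifting to $M$ and repeating, we arrange that $S_b\cap S_{b'}=\emptyset$ whenever $\om(b)\neq\om(b')$.

Next, represent the given basis of $H_2(P)$ equivariantly by $2$-spheres. In general position they are disjoint from each other and from all the $S_b$. The union $A$ of all the spheres now has a locally constant equivariant map to the disjoint union of $\Omega$ and the basis of $H_2(P)$. This map extends to a small invariant open neighborhood $N$ of the compact set $A$. The points of its target have primary stabilizers, and so the components of $N$ do too.
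\end{proof}

Let $W_0=P\boxtimes D$, where $D\subset\C_{\ell_0}$ is the unit disk. By Proposition \ref{prop:product}, $W_0$ satisfies $(\ast_1)$. It has dimension eight and its critical points have index at most three, so it is subcritical. On $P^\circ\times\partial D$ the Reeb flow only rotates the second factor. Hence $N\times\partial D$ is a primary region.

Place the spheres of Proposition \ref{prop:spheres}, one from each orbit, in $N\times\{1\}$. Attach free orbits of $3$-handles and $4$-handles along them by Proposition \ref{prop:handles}. The resulting $G$-domain $W$ is flexible. By Proposition \ref{prop:surgery}, it satisfies $(\ast_1)$ and has a non-empty primary region. It is simply connected, and the attaching spheres form a basis of the reduced homology $H_2(P)\oplus H_3(P)$ of $W_0$. So $W$ is contractible.

It remains to arrange that $\tau(W)=0$, and for this we use the freedom in the choice of the basis of $H_2(P)$. Let $F_*$ be the based complex with zero differential generated by the attaching spheres. The handle complex of $(W,B)$ is the mapping cone of a chain map from $F_*$ to the handle complex of $(W_0,B)$. This chain map is determined up to homotopy by the homology classes of the spheres.

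Since $H_2(P)\neq0$, we can multiply one orbit of its free basis by any unit $u\in\Z[G]$ and obtain another free basis. This changes $\tau(W)$ by $\pm[u]$, with a sign independent of $u$. For a finite cyclic group one has $SK_1(\Z[G])=0$, so every element of $\Wh(G)$ is represented by a unit \cite{BMS,Ol}. Hence $\tau(W)=0$ for a suitable basis.

By Proposition \ref{prop:standard}, $\partial W$ is equivariantly contactomorphic to the standard $S^7$ with weights $\ell_0,\dots,\ell_3$. Transporting the contact form, we obtain an invariant starshaped domain that satisfies $(\ast_1)$ and has a non-empty primary region. Applying Proposition \ref{prop:stabilization} with the weights $\ell_4,\dots,\ell_n$ in turn proves Theorem \ref{thm:one} and Corollary \ref{cor:lens}. \qed

\end{document}
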